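\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Geometric hardness of bilevel programming\\ with the fewest lower-level variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolte, L\^e, Pauwels and Vaiter proved that every semi-algebraic function is the value function of a polynomial bilevel program. Their number of lower-level variables grows with the description of the function. We show that one unconstrained variable suffices for every real-valued semi-algebraic function on $\RR^n$, and that the lower-level minimizer can be made unique and nondegenerate for every value of the upper variable. Two variables are necessary and sufficient when infinite values are allowed, and also over bounded boxes when $n\ge2$. Convexity of the lower level changes these counts. Real-valued functions then require exactly $n+1$ variables without constraints, and $\sqrt{2n}+O(1)$ variables with box constraints.
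\end{abstract}

\section{Introduction}
We study bilevel programs of the form
\begin{equation}\label{eq:BP}\tag{BP}
\underset{x\in\RR^n}{\text{Minimize}}\quad P(x,y)\qquad\text{s.t.}\qquad y\in\Theta(x):=\argmin_{y\in\cY}Q(x,y),
\end{equation}
where $P,Q\colon\RR^n\times\RR^m\to\RR$ and $\cY\subseteq\RR^m$ does not depend on $x$. The optimistic \emph{value function} is
\[
\varphi(x)=\inf_{y\in\Theta(x)}P(x,y),\qquad\text{with }\inf\emptyset=+\infty .
\]
We say that the program \emph{represents} $f$ when $\varphi=f$ on $\RR^n$. It is \emph{polynomial} when $P$ and $Q$ are polynomials and $\cY$ is a box, that is, a product of closed intervals, bounded or not. Constant coordinates can be discarded, so boxes are assumed to have nonempty interior. Pessimistic value functions are treated in Section~\ref{sec:summary}.

\subsubsection*{Motivations and objectives}
The main geometric result of Bolte, L\^e, Pauwels and Vaiter \cite{BLPV} identifies the value functions of polynomial programs. They are all the extended-real-valued semi-algebraic functions. Over bounded boxes they are the lower semicontinuous, locally bounded ones. If the target is described by $|I|$ basic sets with $|J|$ inequalities each, the two constructions use $m=4|I||J|+3$ and $m=|I||J|+1$ lower-level variables. Quantitative aspects of the representation are left there for future work.

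One may therefore hope that a small lower level, or a unique minimizer satisfying the second-order sufficient condition, excludes the worst behavior. We test this hope by asking for the least $m$ with which a whole class of functions can be represented.

\subsubsection*{One variable produces every smooth pathology}
The smooth case gives a first indication. By \cite[Theorem 1.1]{BLPV}, proper lower semicontinuous functions with closed domain are represented by $C^\infty$ data with $\cY=\RR^3$. The following statement, proved in Appendix~\ref{app:smooth}, uses one variable and identifies the class exactly.

\begin{theorem}[Value functions of smooth programs]\label{thm:smooth}
For $f\colon\RR^n\to[-\infty,+\infty]$, the following are equivalent.
\begin{enumerate}
\item $f$ is represented with continuous $P,Q$ and a closed set $\cY$.
\item For each $c\in\RR$, the set $\{f<c\}$ is a countable union of closed sets.
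\item $f$ is represented with $C^\infty$ functions $P,Q$ and $\cY=\RR$.
\end{enumerate}
\end{theorem}

\subsubsection*{Contributions}
Polynomials admit no partitions of unity, and our main results concern this rigid setting.
\begin{enumerate}
\item \textbf{General lower levels.} Every real-valued semi-algebraic function is represented with $\cY=\RR$ and a unique, nondegenerate lower-level minimizer (Theorem~\ref{thm:one}). For the two classes characterized in \cite{BLPV}, we find the least $m$ for every $n$ (Theorems~\ref{thm:extended} and~\ref{thm:bounded}). It never exceeds two.
\item \textbf{Convex lower levels.} For real-valued semi-algebraic functions, the least $m$ is $n+1$ when $\cY=\RR^m$ (Theorem~\ref{thm:convex}). It is $\sqrt{2n}+O(1)$ when any box is allowed (Theorem~\ref{thm:box}). Both upper bounds use convex quadratic lower levels, and both lower bounds hold in every degree. Allowing the value $+\infty$ forces $m$ to be exponential in $n$ (Proposition~\ref{prop:exp}).
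\end{enumerate}

\subsection*{Connection to existing work}
Motzkin \cite{Motzkin} proved that a semi-algebraic set is the projection of an algebraic set with one more coordinate, and Pecker \cite{Pecker} gave explicit equations. Applied to a graph, this yields two lower-level variables, one for the value and one for the inequalities. Our two-variable construction on bounded boxes combines Pecker's polynomials with the argument of \cite{BLPV}. The new point of Theorem~\ref{thm:one} is that one variable can do both jobs.

Henrion, Korda and Lasserre \cite{HKL} write certain piecewise polynomial functions on bounded sets as the argmin of a univariate polynomial, outside an exceptional null set. Lemma~\ref{lem:pin} adapts their device, Hermite interpolation plus a large penalty, to algebraic nodes. Our representations cover all semi-algebraic functions and have no exceptional set. For convex lower levels over unbounded boxes, \cite{BLPV} represents piecewise polynomial functions, and we borrow from that proof the use of $(1-u\Delta(x))^2$ to detect the zeros of a polynomial $\Delta$.

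\section{The lower-level dimension of polynomial bilevel programs}
Section~\ref{sec:prelim} collects the algebraic tools. General lower levels are studied in Section~\ref{sec:general} and convex ones in Section~\ref{sec:convex}. Section~\ref{sec:summary} summarizes the results.

\subsection{Preliminaries}\label{sec:prelim}
\subsubsection*{Semi-algebraic geometry}
Besides the Tarski--Seidenberg theorem, we use the following standard facts \cite[Chapter 2]{BCR}. Algebraic sets are always real.
\begin{itemize}
\item[(F1)] A semi-algebraic set is a finite union of sets $\{p=0,\,q_1>0,\dots,q_l>0\}$. A closed one is a finite union of sets $\{g_1\ge0,\dots,g_k\ge0\}$.
\item[(F2)] Let $Z$ be an irreducible algebraic set. Its proper algebraic subsets have smaller dimension, and a semi-algebraic function on $Z$ is continuous outside such a subset.
\item[(F3)] A locally bounded semi-algebraic function on a closed semi-algebraic set is bounded in absolute value by some $c(1+\|x\|^2)^M$.
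\end{itemize}

\subsubsection*{Generic representations}
In this paragraph $Z\subseteq\RR^n$ is an irreducible algebraic set and $F$ is its field of rational functions. A property holds for \emph{generic} $x$ if it holds outside a proper algebraic subset of $Z$. Writing coefficients as quotients of polynomials, we can specialize any $v\in F[y]$ to a real polynomial $v(x,\cdot)$ for generic $x$. Identities in $F[y]$ then remain true generically. In particular, by B\'ezout's identity, coprime polynomials stay coprime and squarefree polynomials have simple roots.

\begin{lemma}[One algebraic element suffices generically]\label{lem:prim}
Let $f\colon Z\to\RR^k$ be semi-algebraic. There are a squarefree $v\in F[y]$ and $r\in F[y]^k$ such that, for generic $x$, the polynomial $v(x,\cdot)$ has a real root and $r(x,y)=f(x)$ at each of its real roots. One can also require that $v(0)=1$ and that $v(y)$ and $v(-y)$ be coprime.
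\end{lemma}
\begin{proof}
Decompose the graph of a coordinate $f_j$ as in (F1). The equation of a nonempty piece cannot vanish identically on $Z\times\RR$, since the piece would then have an infinite fiber. The product $\pi_j$ of these equations is thus nonzero in $F[t_j]$, and $\pi_j(x,f_j(x))=0$ on $Z$.

Now write the graph of $f$ as $\bigcup_i\{(x,t):p_i=0,\ q_{i1}>0,\dots,q_{il}>0\}$. Let $J\subseteq F[t,z]$ be the product over $i$ of the ideals
\[
\big(\pi_1,\dots,\pi_k,\ p_i,\ q_{i1}z_1^2-1,\dots,q_{il}z_l^2-1\big),
\]
with the products of the displayed polynomials as generators. For every $x\in Z$, the specialized generators have a real common zero $(t,z)$, and every such zero has $t=f(x)$.

The ideal $J$ has finitely many zeros over an algebraic closure of $F$. Hence $F[t,z]/\sqrt J$ is a finite product of finite extensions of $F$. By the primitive element theorem in characteristic zero, it is isomorphic to $F[y]/(v)$ with $v$ squarefree. Let $y$ correspond to $\lambda(t,z)$, and let $(t,z)$ correspond to $(r(y),s(y))$. Then $v$ divides $g(r(y),s(y))$ for each generator $g$ of $J$, and a power of $v(\lambda(t,z))$ lies in $J$. These finitely many identities specialize generically. The first ones give $r(x,y)=f(x)$ at the real roots of $v(x,\cdot)$, and the last one provides a real root.

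Finally, translate $y$ by a real constant so that no two roots of $v$, equal or not, add up to zero. Then divide $v$ by $v(0)$.
\end{proof}

Let $v\in F[y]$ be squarefree and choose $b\in F[y]$ with $b\,\partial_yv\equiv1\pmod v$. For $h\in F[y]$, the \emph{Hermite correction} $\widehat h=h-bv\,\partial_yh$ satisfies
\begin{equation}\label{eq:hermite}
\widehat h\equiv h\pmod v,\qquad \partial_y\widehat h\equiv0\pmod v .
\end{equation}

\begin{lemma}[Pinning minimizers to roots]\label{lem:pin}
Let $v\in F[y]$ be squarefree and have a real root for generic $x$. Let $H\in F[y]$ be such that $v$ divides $\partial_yH$. There are $\Delta\in\RR[x]$, not identically zero on $Z$, integers $M,N$, and a polynomial $B>0$ on $\RR^n$ with the following property. If $x\in Z$, $\Delta(x)\ne0$, and $w$ is a univariate polynomial such that
\[
w(y)\ge B(x)\Delta(x)^{-2M}(1+y^2)^N\qquad\text{for all }y\in\RR,
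\]
then the minimizers of $G=H(x,\cdot)+w\,v(x,\cdot)^2$ are exactly those real roots of $v(x,\cdot)$ at which $H(x,\cdot)$ is smallest. Moreover $G''>0$ at these points.

One can choose $\Delta$ divisible by any given polynomial that is not identically zero on $Z$, and then choose $M$ arbitrarily large.
\end{lemma}
\begin{proof}
Take $2N\ge\deg_yH$. For generic $x$, let $\mu(x)$ be the least value of $H(x,\cdot)$ at a real root of $v(x,\cdot)$, and set
\[
\kappa(x)=\sup_{y:\ v(x,y)\ne0}\ \frac{\mu(x)-H(x,y)}{(1+y^2)^Nv(x,y)^2}.
\]
Near a real root $\rho$, the numerator is at most $H(x,\rho)-H(x,y)=O((y-\rho)^2)$, and $\rho$ is simple. The quotient is also bounded at infinity. So $\kappa$ is a finite semi-algebraic function.

By (F2), we can choose $\Delta$, divisible by the given polynomial and by all denominators, so that the preceding statements hold and $\kappa$ is continuous on $Z\cap\{\Delta\ne0\}$. Applying (F3) on the closed set $\{(x,u):x\in Z,\ u\Delta(x)=1\}$ gives, for some $c>0$ and all large $M$,
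\[
\kappa<c\,(1+\|x\|^2+\Delta^{-2})^M=B\Delta^{-2M},\qquad B:=c\,\big(1+\Delta^2(1+\|x\|^2)\big)^M .
\]
Thus $G-\mu(x)\ge\varepsilon\,v(x,\cdot)^2$ on $\RR$ for some $\varepsilon>0$, while $G=H(x,\cdot)$ at the roots. Both conclusions follow, since the roots are simple.
\end{proof}

When we apply this lemma, we choose $\Delta$ so that all denominators in use divide it and all generic statements already made hold on $Z\cap\{\Delta\neq0\}$.

\subsection{General polynomial lower levels}\label{sec:general}

\begin{theorem}[Semi-algebraic functions need one lower-level variable]\label{thm:one}
Let $f\colon\RR^n\to\RR$ be semi-algebraic. There are polynomials $P,Q$ on $\RR^n\times\RR$ such that, for every $x\in\RR^n$, the function $Q(x,\cdot)$ has a unique minimizer $y(x)$ on $\RR$, and
\[
\partial^2_yQ(x,y(x))>0,\qquad P(x,y(x))=f(x).
\]
\end{theorem}

\begin{proof}[Sketch of proof]
Lemmas~\ref{lem:prim} and~\ref{lem:pin} solve the problem outside a hypersurface $\{\Delta=0\}$. Substituting $\Delta^Ly$ for $y$ sends all roots of $v$ to infinity along this hypersurface, where $v$ becomes the constant $1$. The same variable is then available for a second program, which handles $\{\Delta=0\}$ and is obtained by induction.
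\end{proof}

The theorem is the case $Z=\RR^n$, $k=1$, $P=R$ of the next statement.

\begin{proposition}[Scalar representation on an algebraic set]\label{prop:scalar}
Let $Z\subseteq\RR^n$ be algebraic and let $f\colon Z\to\RR^k$ be semi-algebraic. There are nonnegative polynomials $V,Q$ on $\RR^n\times\RR$ and a polynomial map $R\colon\RR^n\times\RR\to\RR^k$ such that, for every $x\in Z$:
\begin{enumerate}
\item $V(x,\cdot)$ is not identically zero, and $R(x,y)=f(x)$ at each of its real roots;
\item $Q(x,\cdot)$ has a unique minimizer, which is a root of $V(x,\cdot)$, and $\partial_y^2Q>0$ there.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Noetherian induction on $Z$, the empty set being trivial. Let $Z'$ be an irreducible component of $Z$, and take $v,r$ from Lemma~\ref{lem:prim} on $Z'$. Let $H_0$ be the Hermite correction of $h=y$. By \eqref{eq:hermite}, Lemma~\ref{lem:pin} applies to $H=H_0^2$. Choose $\Delta$ vanishing on the other components of $Z$, and $M$ so large that $\Delta^Mr$ and $\Delta^MH_0$ are polynomials. Then
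\[
U=Z\cap\{\Delta\ne0\}\subseteq Z',\qquad Z_1=Z\cap\{\Delta=0\}\subsetneq Z .
\]
Let $V_1,Q_1,R_1$ be given by the induction hypothesis on $Z_1$.

A tilde denotes the substitution of $\Delta(x)^Ly$ for $y$. The constant term of $v$ is $1$, so for $L$ large we have $\widetilde v=1-\Delta g$ with $g\in\RR[x,y]$. Define
\begin{align*}
V&=\widetilde v^{\,2}\,(V_1+\Delta^2),\\
R&=\widetilde v\,R_1+(\Delta g)^{M+1}\,\widetilde r,\\
Q&=B\,\widetilde v^{\,2}\big[Q_1+\Delta^2(1+\Delta^{2L}y^2)^N\big]+\Delta^{2M+2}\widetilde H_0^{\,2}.
\end{align*}
These are polynomials, and $V,Q\ge0$. Consider two cases.
\begin{enumerate}
\item If $x\in Z_1$, then $(V,R,Q)=(V_1,R_1,BQ_1)$ on $\{x\}\times\RR$. Since $B(x)>0$, both properties hold.
\item If $x\in U$, the real roots of $V(x,\cdot)$ are those of $\widetilde v(x,\cdot)$. At these points $\Delta g=1$, so $R=\widetilde r=f(x)$. In the variable $\eta=\Delta(x)^Ly$, the inequality $Q_1\ge0$ gives
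\[
\Delta^{-2M-2}Q=H_0(x,\eta)^2+w(\eta)\,v(x,\eta)^2\quad\text{with}\quad w(\eta)\ge B\Delta^{-2M}(1+\eta^2)^N .
\]
At a root $\eta$ of $v(x,\cdot)$ we have $H_0^2=\eta^2$. These values are distinct, because $v(x,\eta)$ and $v(x,-\eta)$ are coprime. Lemma~\ref{lem:pin} now gives the second property.\qedhere
\end{enumerate}
\end{proof}

Infinite values cost exactly one more variable.

\begin{theorem}[Extended-real-valued functions need two variables]\label{thm:extended}
Every semi-algebraic function $f\colon\RR^n\to[-\infty,+\infty]$ is represented by a polynomial program with $\cY=\RR^2$. For every $n\ge1$, some such function has no polynomial representation with $m=1$.
\end{theorem}
\begin{proof}
Let $f_0$ equal $f$ where $f$ is finite and $0$ elsewhere, and let $\chi_\pm$ be the characteristic function of $\{f=\pm\infty\}$. Proposition~\ref{prop:scalar}, applied to $(f_0,\chi_+,\chi_-)$, gives $V$ and $R=(R_0,R_+,R_-)$ in the variables $(x,y_1)$. Set
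\[
P=R_0+y_2R_-,\qquad Q=V+R_+^2\,(1-y_2V)^2 .
\]
If $f(x)<+\infty$, then $Q(x,\cdot)\ge0$ vanishes exactly where $V=0$, with $y_2$ arbitrary. On this set $P=f(x)$ if $f(x)$ is finite, and $P=y_2$ otherwise. If $f(x)=+\infty$, then $Q=1$ where $V=0$, and $Q\ge V>0$ elsewhere. Letting $y_1$ tend to a root of $V(x,\cdot)$ with $y_2=1/V$ shows that the infimum is $0$, so $\Theta(x)=\emptyset$. In all cases $\varphi(x)=f(x)$.

Now let $f=-\infty$ on $\{x_1\ge0\}$ and $f=0$ elsewhere, and suppose that $f$ is represented with $m=1$. For $x_1>0$ the set $\Theta(x)$ is infinite, so $Q(x,\cdot)$ is constant. Hence $\partial_yQ\equiv0$, and $\varphi=\inf_{y\in\cY}P(\cdot,y)$ is upper semicontinuous. The function $f$ is not.
\end{proof}

For bounded boxes we use the following polynomials, due to Pecker \cite{Pecker}, and include the short proof.

\begin{lemma}[Elimination of inequalities]\label{lem:pecker}
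For each $k$ there is a polynomial $\Pi_k(g;u)$ on $\RR^k\times\RR$ such that $\Pi_k(g;\cdot)$ has a nonnegative root if and only if $g\ge0$. Every nonnegative root satisfies $u\le2\sum_jg_j$.
\end{lemma}
\begin{proof}
Take $\Pi_1=u-g_1$. For $g\in\RR^{k+1}$, put $S=\sum_jg_j$ and $a_j=g_{j+1}(g_1+\dots+g_j)$ for $j\le k$, and let $\Pi_{k+1}(g;u)=\Pi_k(a;(u-S)^2)$. If $g\ge0$, then $a\ge0$, and a root $w\ge0$ of $\Pi_k(a;\cdot)$ gives the root $S+\sqrt w$.

Conversely, let $u\ge0$ be a root. By induction $a\ge0$, so all nonzero $g_j$ have the same sign. Also $(u-S)^2\le2\sum_ja_j=S^2-\|g\|^2$, that is, $u^2+\|g\|^2\le2uS$. Either $g=0$ and $u=0$, or $S>0$, $g\ge0$ and $u\le2S$.
\end{proof}

\begin{theorem}[Bounded boxes]\label{thm:bounded}
Every lower semicontinuous, locally bounded, semi-algebraic function $f\colon\RR^n\to\RR$ is represented by a polynomial program with $\cY=[0,1]^2$. A bounded interval suffices for all such functions if and only if $n=1$.
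\end{theorem}
\begin{proof}
By (F3), $|f|\le D$ for a positive polynomial $D$. Let $C\subseteq\RR^n\times[-1,1]$ be the closure of the graph of $f/D$. By lower semicontinuity, the least $t$ with $(x,t)\in C$ is $f(x)/D(x)$. Write $C=\bigcup_i\{g_{i1}\ge0,\dots,g_{ik}\ge0\}$. Choose a positive polynomial $K(x)$ that dominates each $2\sum_jg_{ij}(x,t)$ for $|t|\le1$. For $(t,s)\in[-1,1]\times[0,1]$, set
\[
P=D(x)\,t,\qquad Q=\prod_i\Pi_k\big(g_{i1}(x,t),\dots,g_{ik}(x,t);\,K(x)s\big)^2 .
\]
By Lemma~\ref{lem:pecker}, $Q(x,t,\cdot)$ has a zero in $[0,1]$ exactly when $(x,t)\in C$. Hence $\varphi=f$, and an affine change of $t$ gives the unit square.

For $n\ge2$, consider
\[
f(x)=\frac{x_1^2}{\|x\|^2}-\|x\|^{1/2}\quad(x\ne0),\qquad f(0)=0,
\]
which satisfies the hypotheses. Suppose that it is represented on a bounded interval $\cY$. Every number in $[0,1]$ is the limit of $f$ at the origin along some ray. Since $\cY$ is compact and $\Theta$ has a closed graph, $P(0,\Theta(0))\supseteq[0,1]$. So $\Theta(0)$ is infinite, $Q(0,\cdot)$ is constant, and $\min_\cY P(0,\cdot)=f(0)=0$. It follows that $f(x)\ge\min_\cY P(x,\cdot)\ge-c\|x\|$ near $0$, for some $c$. This fails along the second coordinate axis.

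The construction for $n=1$ is given in Appendix~\ref{app:line}.
\end{proof}

\subsection{Convex lower levels}\label{sec:convex}
The lower level is \emph{convex} if $Q(x,\cdot)$ is convex on $\cY$ for every $x$. We first prepare a stratification for the upper bounds, and then a rank condition for the lower bounds.

\begin{lemma}[A flag adapted to $f$]\label{lem:flag}
Let $f\colon\RR^n\to\RR$ be semi-algebraic. There are nonnegative polynomials $\Delta_0=0,\Delta_1,\dots,\Delta_n,\Delta_{n+1}=1$ with nested zero sets $\RR^n=Z_0\supseteq\dots\supseteq Z_{n+1}=\emptyset$, and polynomials $G_0,\dots,G_n$, such that for each $k\le n$ the restriction of $f$ to $Z_k\setminus Z_{k+1}$ is continuous and
\[
f(x)=\min_{t\in\RR}G_k\big(x,1/\Delta_{k+1}(x),t\big)\qquad\text{for }x\in Z_k\setminus Z_{k+1}.
\]
\end{lemma}
\begin{proof}
Suppose that $Z_k$ has been built, with $k<n$ and $\dim Z_k\le n-k$. On each irreducible component $Z^i$ of $Z_k$, apply Lemma~\ref{lem:prim}, and then Lemma~\ref{lem:pin} with $H=\widehat r$ and $w=B\Delta^{-2M}(1+y^2)^N$. We obtain polynomials $\Delta^i$ and $G^i$ such that
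\[
f(x)=\min_tG^i(x,1/\Delta^i(x),t)\qquad\text{on }Z^i\cap\{\Delta^i\ne0\}.
\]
We can arrange that $f$ is continuous on this set and that $\Delta^i$ vanishes on the other components. Put
\[
\Delta_{k+1}=\Delta_k+\sum_i(\Delta^i)^2,\qquad G_k(x,u,t)=\sum_iu\,(\Delta^i)^2\,G^i(x,u\Delta^i,t).
\]
Exactly one $\Delta^i$ is nonzero at each point of $Z_k\setminus Z_{k+1}$, which gives both claims. By (F2), $\dim Z_{k+1}\le n-k-1$. Finally $Z_n$ is finite, and we take for $G_n$ a polynomial in $x$ that interpolates $f$ there.
\end{proof}

In the next two lemmas the program is polynomial and its lower level is convex. The first is a recession argument of a classical kind; compare \cite{BK}.

\begin{lemma}[Directions of escape]\label{lem:rec}
Let $x_j\to\bar x$, and let $y_j\in\cY$ satisfy $\|y_j\|\to\infty$ and $y_j/\|y_j\|\to d$. Assume that, for each $y\in\cY$, we have $Q(x_j,y_j)\le Q(x_j,y)$ for all large $j$.
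\begin{enumerate}
\item The vector $d$ is a recession direction of $\cY$, and the directional derivative $\partial_dQ(\bar x,\cdot)$ is a nonpositive constant. This constant is zero if $\Theta(\bar x)\ne\emptyset$.
\item If $d_j\to d$, and either $\operatorname{supp}d_j\subseteq\operatorname{supp}d$ or $\cY=\RR^m$, then $y_j-d_j\in\cY$ and $\|y_j-d_j\|<\|y_j\|$ for large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $y\in\cY$ and $s\ge0$. For large $j$, the point $y+s(y_j-y)/\|y_j\|$ lies on the segment $[y,y_j]$. Convexity and passage to the limit give $y+sd\in\cY$ and $Q(\bar x,y+sd)\le Q(\bar x,y)$. A polynomial that is convex and bounded above on a half-line is affine. So $d^\top\nabla_y^2Q(\bar x,\cdot)\,d=0$ on $\cY$. The Hessian is positive semidefinite there, hence $\nabla_y^2Q(\bar x,\cdot)\,d\equiv0$. The first claim follows.

The coordinates of $y_j$ indexed by $\operatorname{supp}d$ tend to infinity in absolute value, so a bounded change keeps them in their intervals. Also $\|y_j-d_j\|^2-\|y_j\|^2=\|d_j\|^2-2\langle y_j,d_j\rangle\to-\infty$.
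\end{proof}

Fix a cube $C\subseteq\cY$ with nonempty interior, and let
\[
\Gamma(x)=\int_C\nabla_yQ(x,y)\,\nabla_yQ(x,y)^\top\,dy .
\]
This matrix is polynomial in $x$ and positive semidefinite. We have $\Gamma(x)d=0$ if and only if $\partial_dQ(x,\cdot)\equiv0$. For $I\subseteq\{1,\dots,m\}$, let $\Gamma_I$ be the corresponding principal submatrix. Its kernel consists of the vectors of $\ker\Gamma$ supported in $I$.

\begin{lemma}[Blow-up forces a rank drop]\label{lem:rank}
Assume that $\Theta$ has nonempty values. If $x_j\to\bar x$ and $\varphi(x_j)\to+\infty$, there is $I$ such that $\rank\Gamma_I(x_j)>\rank\Gamma_I(\bar x)$ for infinitely many $j$. If $\cY=\RR^m$, one can take $I=\{1,\dots,m\}$.
\end{lemma}
\begin{proof}
Let $y_j$ be the point of least norm in $\Theta(x_j)$. Since $\varphi(x_j)\le P(x_j,y_j)$, we have $\|y_j\|\to\infty$, and we may assume that $y_j/\|y_j\|\to d$. By Lemma~\ref{lem:rec}, $\Gamma(\bar x)d=0$. Let $I=\operatorname{supp}d$, or $I=\{1,\dots,m\}$ if $\cY=\RR^m$.

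If the claim fails, lower semicontinuity of the rank gives $\rank\Gamma_I(x_j)=\rank\Gamma_I(\bar x)$ for large $j$, so the kernels converge. Hence there are $d_j\to d$ supported in $I$ with $\Gamma(x_j)d_j=0$. By Lemma~\ref{lem:rec}, $y_j-d_j$ is then a point of $\Theta(x_j)$ of smaller norm, a contradiction.
\end{proof}

Both lower bounds below use the function
\[
f_n(x)=\sum_{i:\ x_i\ne0}\frac1{|x_i|}.
\]
Suppose that it is represented with a convex lower level. For $0\le k\le n$, let $E_k=\{x_1=\dots=x_k=0\}$, and let $\rho_k(I)$ be the maximal rank of $\Gamma_I$ on $E_k$. For $k<n$, choose $\bar x\in E_{k+1}$ at which all the ranks $\rho_{k+1}(I)$ are attained. Lemma~\ref{lem:rank} applies to $x_j=\bar x+e_{k+1}/j\in E_k$, and gives
\begin{equation}\label{eq:drop}
\text{for each }k<n\text{ there is }I\text{ with }\rho_k(I)>\rho_{k+1}(I).
\end{equation}

\begin{theorem}[Unconstrained convex lower levels need $n+1$ variables]\label{thm:convex}
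Every semi-algebraic $f\colon\RR^n\to\RR$ is represented by a polynomial program with $\cY=\RR^{n+1}$ and $Q$ convex quadratic in $y$. Every polynomial representation of $f_n$ with $\cY=\RR^m$ and a convex lower level has $m\ge n+1$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:flag} and the variables $y=(u_1,\dots,u_n,t)$. Put $u_0=u_{n+1}=1$ and $\epsilon_k=1-u_k\Delta_k(x)$, and set
\[
Q=\sum_{k=1}^n\epsilon_k^2,\qquad P=\sum_{k=0}^n(\epsilon_k-\epsilon_{k+1})\,G_k(x,u_{k+1},t).
\]
Let $x\in Z_k\setminus Z_{k+1}$. On $\Theta(x)$ the variable $t$ is free, $\epsilon_i=1$ for $i\le k$, and $\epsilon_i=0$ for $i>k$. There $P=G_k(x,1/\Delta_{k+1}(x),t)$, so $\varphi(x)=f(x)$.

For the lower bound, \eqref{eq:drop} holds with $I=\{1,\dots,m\}$, so the maximal rank of $\Gamma$ is at least $n$. It remains to show that this rank is smaller than $m$. Otherwise there is a line $x(s)=(s,x')$ on which $\Gamma$ is invertible for all small $s\ne0$. For such $s$ the minimizer is unique. Indeed, two minimizers would span a line of minimizers, and Lemma~\ref{lem:rec} would put its direction in $\ker\Gamma$. Call the minimizer $y(s)$. It is the only critical point of $Q(x(s),\cdot)$.

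By Puiseux's theorem, $y(\sigma^q)=\eta(\sigma)$ for small $\sigma>0$, where $\eta$ is a convergent Laurent series. Choose $q\ge1$ minimal. For a constant $c$, the identities
\[
\nabla_yQ\big(x(\sigma^q),\eta(\sigma)\big)=0,\qquad P\big(x(\sigma^q),\eta(\sigma)\big)=\sigma^{-q}+c
\]
hold for small $\sigma>0$, and therefore for small $\sigma<0$. If $q$ is even, uniqueness gives $\eta(-\sigma)=\eta(\sigma)$, and $q$ is not minimal. If $q$ is odd, then $\varphi(x(s))=1/s+c$ for small $s<0$, which contradicts $f_n\ge0$.
\end{proof}

With box constraints, the rank drops in \eqref{eq:drop} can occur in different submatrices. This saves many variables. Let
\[
\tau(n)=\min\{m\in\mathbb N:\ m(m+1)/2\ge n\}=\sqrt{2n}+O(1).
\]

\begin{theorem}[Convex lower levels over boxes need $\sqrt{2n}+O(1)$ variables]\label{thm:box}
Every semi-algebraic $f\colon\RR^n\to\RR$ is represented by a polynomial program with $\cY=[1,\infty)^{\tau(n)+1}\times\RR^2$ and $Q$ convex quadratic in $y$. Every polynomial representation of $f_n$ with a convex lower level has $m\ge\tau(n)$.
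\end{theorem}
\begin{proof}
\emph{Lower bound.} Consider the polynomials on symmetric $m\times m$ matrices, and let $J_k$ be the ideal of those that vanish on $\Gamma(E_k)$. It is prime, since $E_k$ is a linear space. By \eqref{eq:drop}, some minor belongs to $J_{k+1}$ but not to $J_k$. So $J_0\subsetneq\dots\subsetneq J_n$ is a chain of primes in a ring of dimension $m(m+1)/2$, and $n\le m(m+1)/2$.

\medskip
\emph{Upper bound, step 1: the lower level.} Let $\ell=\tau(n)+1$, $N=\ell(\ell-1)/2\ge n$ and $\theta=1/(2\ell)$. Take $\Delta_k$ from Lemma~\ref{lem:flag}, with $\Delta_k=1$ for $k>n$, and define
\[
\delta_{N+1}=1,\qquad \delta_k=\theta\,\delta_{k+1}^2\,\frac{\Delta_k}{1+\Delta_k}\quad(1\le k\le N).
\]
These functions are continuous and satisfy $0\le\delta_k\le\theta\delta_{k+1}^2\le\theta\delta_{k+1}$. The zero set of $\delta_k$ is $Z_k$ for $k\le n$, and is empty otherwise.

We number the $N$ positions below the diagonal of an $\ell\times\ell$ matrix. First list the rows of each column. The list of column $\ell-1$ is $(\ell)$. The list of column $j<\ell-1$ is $j+1$ followed by the \emph{reversed} list of column $j+1$. Then number the positions from $1$ to $N$, taking the columns from left to right and following these lists.

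Let $W(x)$ be the lower triangular matrix with unit diagonal and with $\delta_k(x)$ in position number $k$. For $2\le j\le\ell$, let $d_j$ be the entry of $W$ in the last numbered position of column $j-1$. Consider
\[
Q_0(x,y)=\sum_{j=2}^\ell d_j^2z_j^2,\qquad z=W(x)^{-1}y,\qquad y\in[1,\infty)^\ell .
\]
This is a convex quadratic form in $y$. Multiplying it by a power of $\prod_k(1+\Delta_k)$ gives a polynomial $Q$ with the same minimizers. The set $\Theta_0(x)$ of these minimizers is nonempty, because a linear image of a polyhedron is closed.

\medskip
\emph{Step 2: minimizers escape at every stratum.} We claim that, for $1\le k\le n$,
\begin{equation}\label{eq:escape}
x\in Z_{k-1}\setminus Z_k,\quad y\in\Theta_0(x)\qquad\Longrightarrow\qquad \|y\|\ge\frac1{2\delta_k(x)} .
\end{equation}
Let $(i,j)$ be position number $k$. The entries numbered below $k$ vanish and the other numbered entries are positive. So the first $j-1$ columns of $W$ are those of the identity, $y_j=z_j$, and $d_h>0$ exactly when $h>j$. Let $D$ be the set of rows that precede $i$ in the list of column $j$. We show that every minimizer satisfies
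\begin{equation}\label{eq:small}
|W_{ih}z_h|\le\theta\qquad\text{for all }h>j .
\end{equation}

If $D=\emptyset$, take $z_h=1$ for $h<j$, $z_j$ large, and $z_h=0$ for $h>j$. This point is feasible and has cost zero. Hence every minimizer has $z_h=0$ for $h>j$.

If $D\ne\emptyset$, put $\omega=\min_{h\in D}W_{h,j+1}>0$ and modify the preceding point by setting $z_{j+1}=1/\omega$. It is feasible, since $z_{j+1}$ takes care of the rows in $D$ and $z_j$ of the other rows $h\ge j$. Comparing costs, every minimizer satisfies
\[
d_h|z_h|\le d_{j+1}/\omega\qquad(h>j).
\]
We have $j+1\in D$, and by the reversal rule $i$ precedes every row of $D\setminus\{j+1\}$ in the list of column $j+1$. Thus $W_{i,j+1}\le\theta\omega$, which proves \eqref{eq:small} for $h=j+1$. For $h\ge j+2$, write $d_{j+1}=\delta_a$. Both $\omega$ and $d_h$ are at least $\delta_{a+1}$, so $|z_h|\le\delta_a/\delta_{a+1}^2\le\theta$. Since $0\le W_{ih}\le1$, this completes the proof of \eqref{eq:small}.

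The constraint in row $i$ now gives $1\le y_i\le\delta_ky_j+\ell\theta=\delta_ky_j+\tfrac12$, and \eqref{eq:escape} follows.

\medskip
\emph{Step 3: the upper level.} The graph $\cG$ of $\Theta_0$ is closed and semi-algebraic. By \eqref{eq:escape}, each of the finitely many sets $\{(x,y)\in\cG:x\in Z_k\setminus Z_{k+1}\}$ is closed. Therefore $(x,y)\mapsto f(x)$ is continuous on $\cG$.

Apply Proposition~\ref{prop:scalar} to the characteristic function of
\[
O=\{(x,y,t):(x,y)\in\cG,\ t>f(x)\},
\]
calling the scalar variable $s$, and put $E=V+(R-1)^2\ge0$. Then $E(x,y,t,\cdot)$ has a real root exactly when $(x,y,t)\in O$. The function $(f(x)-t)/E$ is thus continuous on the closed set $\{(x,y,t,s):(x,y)\in\cG,\ t\le f(x)\}$. By (F3), it is bounded there by a positive polynomial $K$. Set
\[
P(x,y,t,s)=t+K\,E .
\]
For $(x,y)\in\cG$ we have $P\ge f(x)$ for all $(t,s)$, and every value $t>f(x)$ is attained. Since $Q$ does not involve $(t,s)$, we have $\Theta(x)=\Theta_0(x)\times\RR^2$, and hence $\varphi=f$.
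\end{proof}

The restriction to real-valued functions in the last two theorems is necessary. The following bound is proved in Appendix~\ref{app:exp}.

\begin{proposition}[Infinite values are expensive under convexity]\label{prop:exp}
There is $c>0$ such that, for every $n$, some semi-algebraic function $\RR^n\to\{0,+\infty\}$ has no polynomial representation with a convex lower level and $m<c\,(2^n/n)^{1/3}$.
\end{proposition}

\subsection{Summary and pessimistic problems}\label{sec:summary}
Table~\ref{tab:summary} lists the results.

\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}
\toprule
Lower level & Feasible set & Semi-algebraic targets & Least $m$\\
\midrule
General & any box & real-valued & $1$\\
General & any box & extended-real-valued & $2$\\
General & bounded box & l.s.c., locally bounded & $\min(n,2)$\\
Convex & $\RR^m$ & real-valued & $n+1$\\
Convex & any box & real-valued & between $\tau(n)$ and $\tau(n)+3$\\
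Convex & any box & extended-real-valued & at least $c\,(2^n/n)^{1/3}$\\
\bottomrule
\end{tabular}
\caption{Number of lower-level variables needed to represent every target on $\RR^n$ by a polynomial program.}\label{tab:summary}
\end{table}

The pessimistic value function $\sup_{y\in\Theta(x)}P(x,y)$, with $\sup\emptyset=-\infty$, is the negative of the optimistic value function of $(-P,Q,\cY)$. All entries of the table therefore hold for pessimistic problems, with upper semicontinuity in the third row. In Theorem~\ref{thm:one} the two value functions coincide.

\section{Conclusion}
A scalar lower level with a unique nondegenerate minimizer already produces every real-valued semi-algebraic function. These assumptions alone thus give no regularity beyond semi-algebraicity. Combined with convexity, a small lower-level dimension is a real restriction. Several questions remain open here. We give no bounds on the degrees of $P$ and $Q$, and Theorem~\ref{thm:box} leaves an additive gap of three. For convex lower levels, we do not determine the least dimension over bounded boxes or for extended-real-valued targets.

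\appendix
\section{Smooth programs with one lower-level variable}\label{app:smooth}
\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Clearly 3 implies 1. Under 1, the graph of $\Theta$ is closed, so its intersection with $\{P<c\}$ is a countable union of compact sets. The set $\{\varphi<c\}$ is the projection of this intersection, which gives 2.

Assume 2. Choose rationals $c_k$ and closed sets $C_k$, for $k\ge1$, such that $\{f<c\}=\bigcup_{k:\,c_k=c}C_k$ for every rational $c$. The set $\bigcup_kC_k\times\{k\}$ is closed in $\RR^{n+1}$. As in \cite{BLPV}, we use Whitney's theorem \cite[Theorem 2.29]{Lee} to write it as the zero set of a $C^\infty$ function $h$. Put
\[
Q(x,y)=e^{-y^2}\frac{h(x,y)^2}{1+h(x,y)^2},
\]
and let $P$ be a $C^\infty$ function of $y$ with $P(k)=c_k$. The infimum of $Q(x,\cdot)$ is always zero, so $\Theta(x)=\{k:x\in C_k\}$. Hence $\varphi(x)=\inf\{c\in\mathbb Q:f(x)<c\}=f(x)$.
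\end{proof}

\section{Bounded intervals when $n=1$}\label{app:line}
We use the one-dimensional case of the Br\"ocker--Scheiderer theorem \cite[Theorem 6.5.1]{BCR}: on an algebraic set $C$ of dimension one, a finite intersection of sets $\{g_i>0\}$ is a single set $\{g>0\}$, where all functions are polynomials.

It follows that every semi-algebraic subset of $C$ agrees with some $\{g>0\}$ up to finitely many points. Indeed, it suffices to check that sets with this property are stable under complement. Subtract from $g$ a nonnegative polynomial whose zero set is the union of the components of $C$ on which $g$ does not vanish identically. This leaves $C\cap\{g>0\}$ unchanged, and the new $g$ has finitely many zeros on $C$. The complement then agrees with $\{-g>0\}$ up to a finite set.

\begin{proof}[End of the proof of Theorem~\ref{thm:bounded}]
Let $f\colon\RR\to\RR$ satisfy the hypotheses. Take a nonzero polynomial vanishing on its graph, and remove its repeated factors and its factors depending only on $x$. The result vanishes on the graph, except at finitely many points. Multiply it by $t-c$ for each distinct value $c$ of $f$ at these points. We obtain $p(x,t)$, squarefree in $\RR(x)[t]$, such that $p(x,f(x))=0$ and $p(x,\cdot)\not\equiv0$ for every $x$.

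By the preceding remark, applied to the complement of the graph in $\{p=0\}$, there is a polynomial $h$ with the following property. For all but finitely many $x$, we have $h(x,f(x))\le0$, and $h(x,t)>0$ at every other real root $t$ of $p(x,\cdot)$. Apply Lemma~\ref{lem:pin} with $Z=\RR$, $v=p$ and $H=\widehat h$. For $M$ large,
\[
T(x,t)=\Delta^{2M}\widehat h+B\,(1+t^2)^Np^2
\]
is a polynomial whose first term is divisible by $\Delta$. If $\Delta(x)\ne0$, the unique minimizer of $T(x,\cdot)$ is $f(x)$. At the zeros $x_1,\dots,x_l$ of $\Delta$, the minimizers are the real roots of $p(x_j,\cdot)$.

Choose $\eta>0$ such that no $p(x_j,\cdot)$ has a root in $[f(x_j)-\eta,f(x_j))$. Let $a_0$ be a polynomial with $a_0(x_j)=f(x_j)-\eta$. By lower semicontinuity, $a_0<f$ near each $x_j$. So $\max(a_0-f,0)/\Delta^2$, extended by zero, is locally bounded, and (F3) bounds it by a polynomial $K$. Then $a=a_0-K\Delta^2$ satisfies $a\le f$ and $a(x_j)=f(x_j)-\eta$. Take also a polynomial $b\ge f$, and set
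\[
P=(1-y)\,a(x)+y\,b(x),\qquad Q=T(x,P(x,y)),\qquad\cY=[0,1].
\]
For every $x$, the least minimizer of $T(x,\cdot)$ on $[a(x),b(x)]$ is $f(x)$. Thus $\varphi=f$.
\end{proof}

\section{Infinite values with a convex lower level}\label{app:exp}
We use two known facts. First, the signs of the minors of a real matrix $A$ determine the set of sign vectors of the subspace $\{(d,Ad)\}$ \cite[Section 3.5]{OM}. Second, $N$ polynomials of degree at most $e$ in $D$ variables, with $N\ge D\ge2$, realize at most $(50eN/D)^D$ sign patterns \cite{PR}. The choice of test points below comes from the theory of fans in real geometry \cite{ABR}.

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Consider a polynomial program with a convex lower level. Fix a cube $C\subseteq\cY$ with nonempty interior and a point $y_0\in\cY$. Put $H(x)=\int_C\nabla^2_yQ(x,y)\,dy$ and $g(x)=\nabla_yQ(x,y_0)$. By convexity, $H(x)d=0$ exactly when $\partial_dQ(x,\cdot)$ is constant. We claim that $\Theta(x)=\emptyset$ if and only if some recession direction $d$ of $\cY$ satisfies
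\[
H(x)d=0,\qquad g(x)^\top d<0 .
\]
Such a direction clearly excludes minimizers. Conversely, let $\Theta(x)=\emptyset$, and let $y_j$ be the least-norm minimizer of $Q(x,\cdot)$ on $\cY\cap\{\|y\|\le j\}$. Then $\|y_j\|\to\infty$, and Lemma~\ref{lem:rec} applies along a subsequence. The constant $\partial_dQ(x,\cdot)$ cannot be zero, since $y_j-d$ would have the same value as $y_j$ and a smaller norm. This proves the claim.

So whether $\varphi(x)=+\infty$ depends only on the recession cone of $\cY$ and on the signs of the minors of the $(m+1)\times m$ matrix $A(x)$ obtained by stacking $H(x)$ and $g(x)^\top$. There are at most $4^m$ cones. There are at most $2^{2m+1}$ minors, of degree at most $m$ in the $m(m+1)$ entries, and hence $2^{O(m^3)}$ possible sign patterns.

Choose an integer $b\geq2$ larger than the degrees in $x$ of all the minors. For $\sigma\in\{\pm1\}^n$, let $x^\sigma=(\sigma_i\varepsilon^{b^i})_{i\le n}$ with $\varepsilon>0$ small. At these points, each nonzero minor is dominated by a single monomial $\gamma x^\alpha$, the same for all $\sigma$, and has the sign of $\gamma\sigma^\alpha$. Its signs at all $2^n$ points are therefore determined by its signs at the $n+1$ points for which $\sigma$ has at most one negative entry. As the program varies, the set $\{\sigma:\varphi(x^\sigma)<+\infty\}$ thus takes at most $2^{O(nm^3)}$ values.

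For $S\subseteq\{\pm1\}^n$, let $f_S$ be $0$ on the open orthants with sign vector in $S$, and $+\infty$ elsewhere. Suppose that all these functions are represented with at most $m$ variables, hence with exactly $m$ after adding idle ones. Then $2^{2^n}\le2^{O(nm^3)}$, which is the announced bound.
\end{proof}

\end{document}
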